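# A short proof of the Broutin–Kamčev–Lugosi theorem on increasing paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broutin, Kamčev and Lugosi determined the lengths of the longest and shortest increasing paths in a randomly edge-ordered $G(n,c\log n/n)$. They used three different methods for paths with zero, one and two prescribed endpoints. We replace all three by one elementary second moment computation, about a page long. We also correct the statement at the boundary value $c=1$. The same computation determines the longest increasing path in the temporal stochastic block model, a question left open by Burova, Lugosi and Perarnau.

## 1. Introduction

Give the edges of $K_n$ independent labels, uniform on $[0,n]$. For $F\subseteq[0,n]$, let $G[F]$ be the labelled graph of edges with labels in $F$. Fix $c>0$ and put
$$\lambda=\log n,\qquad G=G[0,c\lambda].$$
Then $G$ is the random graph $G(n,c\log n/n)$ with a uniformly random order on its edges.

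A path is *increasing* if its labels increase along it. Let $L(u,v)$ and $\ell(u,v)$ be the largest and smallest number of edges of an increasing path from $u$ to $v$ in $G$. If there is no such path, put $L=0$ and $\ell=\infty$. We write "whp" for "with probability tending to 1", and $X_n\sim_p a_n$ if $X_n/a_n\to1$ in probability.

The function
$$\psi_c(x)=x\log(ec/x)$$
increases from $0$ to $c$ on $(0,c]$ and then decreases to $-\infty$, vanishing at $x=ec$. Let $\alpha(c)$ be the solution of $\psi_c(x)=-1$. For $c\ge1$, let $\gamma(c)\le\beta(c)$ be the solutions of $\psi_c(x)=1$.

The following two theorems are due to Broutin, Kamčev and Lugosi [4, Theorems 1 and 3].

**Theorem 1 (longest paths).**

- (i) If $c<1$, then whp there is no increasing path from $1$ to $2$. If $c>1$, then $L(1,2)\sim_p\beta(c)\log n$.
- (ii) For all $c>0$, $\max_v L(1,v)\sim_p ec\log n$.
- (iii) For all $c>0$, $\max_{u,v}L(u,v)\sim_p\alpha(c)\log n$.

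**Theorem 2 (shortest paths).**

- (i) If $c>1$, then $\ell(1,2)\sim_p\gamma(c)\log n$.
- (ii) If $c>2$, then $\max_v\ell(1,v)\sim_p\gamma(c-1)\log n$.
- (iii) If $c>3$, then $\max_{u,v}\ell(u,v)\sim_p\gamma(c-2)\log n$.

The arXiv version of [4] also asserts $L(1,2)\sim_p\beta(c)\log n$ at $c=1$, although its proof of the lower bound assumes $c>1$. At $c=1$ the assertion is false as written, but true conditionally on the existence of a path. We prove both facts in Section 6.

### Previous proofs

Casteigts, Raskin, Renken and Zamaraev [7] found the connectivity thresholds $c=1,2,3$. Angel, Ferber, Sudakov and Tassion [2] found the length of the longest increasing path when $\log n/n\ll p\ll1$.

The difficulty in Theorems 1 and 2 is to show that the paths exist. In [4] this takes three separate arguments.

- **Two prescribed endpoints.** Supercritical branching processes are embedded at both ends, controlled by the Kesten–Stigum theorem, and joined.
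- **One prescribed endpoint.** The graph is coupled with a random recursive tree. The Devroye–Pittel theorem on its height [8, 9] is applied, and paths from several time layers are concatenated.
- **No prescribed endpoint.** The second moment method is applied to a restricted family of paths. The labels must obey iterated-logarithm bounds from [1], and every vertex must have a typical neighbourhood. A local optimality lemma excludes some overlaps, and three further estimates handle the others.

Recent work extends these results to block models (Burova, Lugosi and Perarnau [6]) and to graphons (Burova and Calvillo [5]). The first paper adapts the arguments of [4] using weighted recursive trees, and the second reduces to the first. Neither proves the lower bound corresponding to Theorem 1(iii). The authors of [6] expect it to hold, and remark that it "would require substantially more intricate arguments".

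### What is new

A single statement, Lemma 3, replaces all three arguments. It counts paths that follow a timetable, taking exactly $m$ edges in each of a sequence of time windows of constant length. A stretch shared by two such paths disturbs only the two windows at its ends. The second moment is therefore bounded by a product, which is estimated by one geometric series.

The proof uses no branching processes, recursive trees or random walk estimates. Its only probabilistic tools are the inequalities of Markov, Chebyshev and Cauchy–Schwarz.

Sections 2–4 prove Theorem 1 and Theorem 2(i), and Section 5 deduces the rest of Theorem 2. Sections 6 and 7 are not needed for these proofs. They treat $c=1$ and prove the lower bound missing from [5, 6].

Several ingredients are borrowed. Cutting a path into blocks of fixed length is a classical device for branching random walks; see Biggins [3]. It is used in [4, Section 5] to build a branching process, which is started, as our paths are, from several neighbours of an endpoint. Classifying pairs of paths by their shared stretches is standard; see [1]. Sections 2 and 5 streamline the corresponding arguments of [4].

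## 2. The first moment

A given path with $k$ edges is increasing, with all labels in a given interval of length $t$, with probability $(t/n)^k/k!$.

Suppose that $d\in\{0,1,2\}$ of the two endpoints are free and the others are prescribed. There are at most $n^{k-1+d}$ such paths with $k$ edges. So the expected number that are increasing paths of $G$ is at most
$$n^{d-1}\frac{(c\lambda)^k}{k!}.$$
Sum this over $k\ge x\lambda$ if $x\ge c$, or over $k\le x\lambda$ if $x\le c$. In both cases $(x/c)^{k-x\lambda}\ge1$ throughout the range, so the sum is at most
$$n^{d-1}\sum_{k\ge0}\Big(\frac xc\Big)^{k-x\lambda}\frac{(c\lambda)^k}{k!}=n^{d-1+\psi_c(x)}.\tag{1}$$

The exponent is negative in each of the following cases:

- $d=2$ and $x>\alpha(c)$;
- $d=1$ and $x>ec$;
- $d=0$, $c\ge1$ and $x\notin[\gamma(c),\beta(c)]$.

Markov's inequality now gives all upper bounds in Theorem 1 and the lower bound in Theorem 2(i). For $d=0$ the sum over all $k$ is at most $n^{c-1}$, which proves Theorem 1(i) for $c<1$.

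## 3. The main lemma

We show that paths exist whenever the exponent in (1) is positive.

**Lemma 3.** Fix $c,x>0$ and $d\ge0$ with $d-1+\psi_c(x)>0$. Let $A,B,W$ be disjoint vertex sets with
$$|W|\sim n,\qquad |A|,|B|\to\infty,\qquad |A||B|\ge n^{d-o(1)}.$$
Let $I\subseteq[0,n]$ be an interval of length $(c+o(1))\lambda$. Then whp $G[I]$ contains an increasing path from $A$ to $B$ with $x\lambda+O(1)$ edges and with all interior vertices in $W$.

**Proof.**

*Step 1: the paths we count.* We have $d-1+x\log(ec/x)>0$, and $m/(m!)^{1/m}\to e$ as $m\to\infty$. So we can fix a number $\tau\in(0,c/x)$ and an integer $m$ such that
$$\rho_0:=\frac{\tau m}{(m!)^{1/m}}\quad\text{satisfies}\quad d-1+x\log\rho_0>0,\quad\rho_0\ne1.$$
Let $k$ be the largest multiple of $m$ not exceeding $x\lambda$. For large $n$ we have $k\tau<|I|$, so we can place $k/m$ consecutive disjoint *windows* of length $m\tau$ in $I$.

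A *candidate* is a path $(v_0,\dots,v_k)$ in $K_n$ with $v_0\in A$, $v_k\in B$ and all other vertices in $W$. Split its edges into $k/m$ consecutive *blocks* of $m$ edges. Call the candidate *punctual* if, for every $j$, the labels in its $j$th block increase and lie in the $j$th window. A punctual candidate is a path of the required kind.

Let $E_P$ be the event that $P$ is punctual, and let $X$ be the number of punctual candidates. Put
$$w=|W|,\qquad q=\rho_0/n,\qquad \rho=wq,\qquad N=|A||B|w^{k-1},$$
and note that $\rho\to\rho_0$. Each block satisfies its condition with probability $(m\tau/n)^m/m!=q^m$, so $\mathbb P(E_P)=q^k$. Since $k^2=o(w)$, there are $(1-o(1))N$ candidates. Hence, for some fixed $\delta>0$ and all large $n$,
$$\mathbb EX\sim\mu,\qquad\text{where}\quad\mu:=Nq^k=\frac{|A||B|\rho^k}{w}\ge n^{\delta}.\tag{2}$$

*Step 2: overlaps.* Fix a candidate $P$. A *run* of a candidate $Q\neq P$ is a maximal subpath of $Q$ that has at least one edge and uses only edges of $P$. A run $R$ is recorded by its vertices together with their positions in $Q$, which lie in $\{0,\dots,k\}$. Write $|R|$ for its number of edges. Different runs of $Q$ occupy disjoint sets of positions. Since $Q\ne P$, no run occupies both $0$ and $k$.

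Let $C=(m!)^2$. We claim that if $\mathcal F$ is the set of runs of $Q$, then
$$\mathbb P(E_Q\mid E_P)\le q^k\prod_{R\in\mathcal F}Cq^{-|R|}.\tag{3}$$
Consider a block of $Q$ with $s$ edges outside $P$.

- If $s=m$, keep the condition on this block. It has probability $q^s$.
- If $s=0$, drop the condition.
- If $0<s<m$, require only that these $s$ labels lie in the correct window. This has probability $(m\tau/n)^s=(m!)^{s/m}q^s\le m!\,q^s$.

The retained conditions concern disjoint sets of edges outside $P$, so they are independent of each other and of $E_P$. A block of the third kind has an endpoint of a run in its interior, so there are at most $2|\mathcal F|$ such blocks. The values of $s$ sum to $k-\sum_R|R|$. This proves (3).

Next we count the candidates with a given set of runs. Let $n_R$ be $|A|$, $|B|$ or $w$, according as $R$ occupies position $0$, position $k$, or neither. Among the $N$ sequences in $A\times W^{k-1}\times B$, prescribing the $|R|+1$ vertices of $R$ divides the count by $n_Rw^{|R|}$. Therefore
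$$\#\{Q\ne P:\ \text{the set of runs of $Q$ is }\mathcal F\}\le N\prod_{R\in\mathcal F}\frac1{n_Rw^{|R|}}.\tag{4}$$

*Step 3: summation.* Let $\mathcal R$ be the set of all runs of all candidates $Q\ne P$. Multiply (3) by (4) and sum over all subsets $\mathcal F\subseteq\mathcal R$, including the empty set. This gives
$$\sum_{Q\ne P}\mathbb P(E_Q\mid E_P)\le\mu\prod_{R\in\mathcal R}\Big(1+\frac{C}{n_R\rho^{|R|}}\Big)\le\mu\exp\Big(\sum_{R\in\mathcal R}\frac{C}{n_R\rho^{|R|}}\Big).$$

The only vertex of $P$ in $A$ is its first vertex. So for each $i$, at most one run with $i$ edges occupies position $0$, namely the initial segment of $P$. Likewise, at most one occupies position $k$. There are at most $2k^2$ other runs with $i$ edges: choose a subpath of $P$, a direction and a starting position. The sum in the exponential is therefore at most
$$\eta:=C\Big(\frac1{|A|}+\frac1{|B|}+\frac{2k^2}{w}\Big)\sum_{i=1}^k\rho^{-i}.$$

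Since $\rho\to\rho_0\ne1$, the geometric sum is $O(1+\rho^{-k})$. Since $|A|,|B|\le w$ for large $n$, each of $|A|\rho^k$, $|B|\rho^k$ and $w\rho^k$ is at least $\mu$. By (2),
$$\eta=O\Big(\frac1{|A|}+\frac1{|B|}+\frac{k^2}{w}+\frac{k^2}{\mu}\Big)\to0.$$
We have shown that $\mathbb EX^2\le(1+\mu e^\eta)\,\mathbb EX$. By Cauchy–Schwarz,
$$\mathbb P(X>0)\ge\frac{(\mathbb EX)^2}{\mathbb EX^2}\ge\frac{\mathbb EX}{1+\mu e^{\eta}}\to1.\qquad\blacksquare$$

The argument allows both $\rho>1$ and $\rho<1$. The longest path in the whole graph corresponds to $\rho<1$, where the associated branching process is subcritical.

## 4. Proof of Theorem 1 and Theorem 2(i)

Partition $\{3,\dots,n\}$ into sets $V_1,V_2,W$ with $|V_1|=|V_2|=\lfloor n\lambda^{-1/3}\rfloor$. Put $s=\lambda^{2/3}$ and $I=(s,c\lambda-s)$. Define
$$\Gamma_1=\{v\in V_1:\text{the edge }1v\text{ has label in }[0,s]\},$$
$$\Gamma_2=\{v\in V_2:\text{the edge }v2\text{ has label in }[c\lambda-s,c\lambda]\}.$$
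The sizes of these sets are binomial with mean $(1+o(1))\lambda^{1/3}$, so whp both exceed $\lambda^{1/4}$. The sets are independent of all labels inside $\{3,\dots,n\}$. We may therefore condition on them and apply Lemma 3 in three ways.

| $(A,B)$ | $d$ | admissible $x$ | extension of the path |
|---|---|---|---|
| $(V_1,V_2)$ | $2$ | $0<x<\alpha(c)$ | none |
| $(\Gamma_1,V_2)$ | $1$ | $0<x<ec$ | prepend vertex $1$ |
| $(\Gamma_1,\Gamma_2)$ | $0$ | $\gamma(c)<x<\beta(c)$, for $c>1$ | prepend $1$ and append $2$ |

In each case the result is whp an increasing path of $G$ with $x\lambda+O(1)$ edges. Letting $x$ approach the upper end of each range gives the three lower bounds in Theorem 1. Letting $x\downarrow\gamma(c)$ in the last row gives the upper bound in Theorem 2(i). Section 2 supplies the matching bounds. $\blacksquare$

## 5. Proof of Theorem 2(ii) and (iii)

We use three simple facts.

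- If $J$ is an interval of length $c'\lambda$, then $G[J]$ is, after shifting its labels, the model with parameter $c'$.
- Given $G[F]$, the other edges of $K_n$ have independent labels, uniform on $[0,n]\setminus F$.
- The function $\gamma$ is continuous, being the inverse of the decreasing function $x\mapsto xe^{1/x-1}$ on $(0,1]$.

### Lower bounds

Fix $\varepsilon\in(0,1)$. Let $F_-$ and $F_+$ be the initial and final subintervals of $[0,c\lambda]$ of length $(1-\varepsilon)\lambda$. Put $r=(1-\varepsilon)\lambda/n$. The number $Y$ of isolated vertices in $G[F_\pm]$ satisfies
$$\mathbb EY=n(1-r)^{n-1}\sim n^\varepsilon,\qquad \mathbb E[Y(Y-1)]=n(n-1)(1-r)^{2n-3}\sim n^{2\varepsilon}.$$
By Chebyshev's inequality, whp $Y\ge2$.

For (ii), put $h=1$, $F=F_+$ and $u=1$. For (iii), put $h=2$ and $F=F_-\cup F_+$, and let $u$ be the least isolated vertex of $G[F_-]$. In both cases let $v$ be the least isolated vertex of $G[F_+]$ other than $u$.

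The vertices $u,v$ are determined by $G[F]$. Every increasing path from $u$ to $v$ in $G$ has all its labels in the interval $J=[0,c\lambda]\setminus F$. Given $G[F]$, a fixed path with $k$ edges is increasing with labels in $J$ with probability at most
$$\frac1{k!}\Big(\frac{|J|}{n-|F|}\Big)^k\le\frac{(c'\lambda/n)^k}{k!},\qquad c'=c-h+3\varepsilon,$$
for large $n$. So (1) applies conditionally, with $d=0$ and parameter $c'$. Hence whp $\ell(u,v)>x\lambda$ for each fixed $x<\gamma(c')$. Let $\varepsilon\to0$.

### Upper bounds

**Lemma 4.** Fix $\varepsilon>0$. Let $I,J\subseteq[0,c\lambda]$ be disjoint intervals with $|I|=(1+\varepsilon)\lambda$. Let $S$ be a vertex set determined by $G[J]$, with $\mathbb E|S|\sim n$. Then whp every vertex has a neighbour in $S$ in the graph $G[I]$.

**Proof.** Choose $\delta>0$ with $(1+\varepsilon)(1-3\delta)>1$. By Markov's inequality applied to $n-|S|$, whp $|S|\ge(1-\delta)n$. Each degree in $G[J]$ has second moment $O(\lambda^2)$, so whp all these degrees are at most $\delta n$.

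Condition on such a $G[J]$. Each vertex is joined to $S$ by at least $(1-3\delta)n$ edges of $K_n$ outside $G[J]$. Each of these independently has its label in $I$ with probability at least $|I|/n$. The probability that some vertex has no such edge with label in $I$ is at most $n^{1-(1+\varepsilon)(1-3\delta)}\to0$. $\blacksquare$

Erasing cycles from an increasing walk leaves an increasing path. So it suffices to find short increasing walks.

For (ii), take $0<\varepsilon<c-2$ and $x>\gamma(c-1-\varepsilon)$. Let $I$ be the final subinterval of $[0,c\lambda]$ of length $(1+\varepsilon)\lambda$, and let $J$ be the rest. Let $S$ be the set of vertices that $1$ reaches in $G[J]$ by an increasing path with at most $x\lambda$ edges. By part (i) and symmetry, $\mathbb E|S|\sim n$. Appending an edge given by Lemma 4 shows that whp $\max_v\ell(1,v)\le x\lambda+1$.

For (iii), take $0<\varepsilon<c-3$ and $x>\gamma(c-2-\varepsilon)$. Now let $I$ be the initial subinterval of length $(1+\varepsilon)\lambda$, and let $J$ be the rest. Let $S$ be the set of vertices that reach every vertex in $G[J]$ by an increasing path with at most $x\lambda$ edges. By part (ii) and symmetry, $\mathbb E|S|\sim n$. Prepending an edge given by Lemma 4 shows that whp $\max_{u,v}\ell(u,v)\le x\lambda+1$.

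In both cases, letting $\varepsilon\to0$ completes the proof. $\blacksquare$

## 6. The boundary case $c=1$

**Proposition 5.** Let $c=1$. The probability $\pi_n$ that $G$ has an increasing path from $1$ to $2$ satisfies
$$\tfrac1{10}-o(1)\le\pi_n\le1-e^{-1}(1-e^{-1})+o(1).$$
Conditionally on the existence of such a path, $L(1,2)/\log n$ and $\ell(1,2)/\log n$ both tend in probability to $\beta(1)=\gamma(1)=1$.

**Proof.** We have $\psi_1(x)<1$ for $x\ne1$. So the last assertion follows from (1) and the lower bound on $\pi_n$.

*Upper bound.* With probability $(1-1/n)^{n-1}\to e^{-1}$, vertex $1$ has no edge with label in $[0,1]$. Condition on this event. Every increasing path of $G$ from $1$ then has its labels in $(1,\lambda]$. Only its first edge is affected by the conditioning, and that edge now has label density $1/(n-1)$. So the expected number of increasing paths from $1$ to $2$ is at most $e^{\lambda-1}/(n-1)\to e^{-1}$. Markov's inequality gives the upper bound.

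*Lower bound.* Let $Z$ count the increasing paths from $1$ to $2$ in $G$ with at most $2\lambda$ edges. Then
$$\mathbb EZ\sim e^{-\lambda}\sum_{1\le k\le2\lambda}\frac{\lambda^k}{k!}\to1.$$
Condition on a given path $P$ being counted by $Z$, and on its labels $t_1<\dots<t_k$. Put $t_0=0$ and $t_{k+1}=\lambda$.

Any other increasing path $Q$ from $1$ to $2$ agrees with $P$ for exactly its first $a$ edges and its last $k+1-b$ edges, for some $0\le a<b\le k+1$. In between, it has $j\ge0$ further runs along $P$. Each is specified by its two endpoints, in at most $(k+1)^2$ ways.

The rest of $Q$ consists of $j+1$ nonempty gaps, which share no edges with $P$ or with each other. The runs determine the endpoints of each gap and an interval that must contain its labels. These intervals are disjoint subintervals of $(t_a,t_b)$.

By Section 2, the expected number of ways to fill a gap whose interval has length $t$ is at most $e^t/n$. These bounds multiply because the gaps are edge-disjoint. So the conditional expectation of $Z$ is at most
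$$1+\sum_{a<b}\frac{e^{t_b-t_a}}{n}\sum_{j\ge0}\Big(\frac{(k+1)^2}{n}\Big)^j\le1+(1+o(1))\sum_{\substack{0\le a\le k,\ 1\le b\le k+1\\ a\ne b}}e^{-t_a}e^{-(\lambda-t_b)}.$$

The last sum is symmetric in $t_1,\dots,t_k$. To average it, we may treat these labels as independent and uniform on $[0,\lambda]$. Its mean is then at most $(1+k/\lambda)^2\le9$. Thus $\mathbb EZ^2\le(10+o(1))\mathbb EZ$, and Cauchy–Schwarz gives $\mathbb P(Z>0)\ge\frac1{10}-o(1)$. $\blacksquare$

## 7. The same count in inhomogeneous graphs

**Theorem 6.** Fix $M>0$. For each $n$, let $K$ be a symmetric $n\times n$ matrix with zero diagonal and entries in $[0,M/n]$. Suppose that its largest eigenvalue $\theta_n$ tends to $\theta>0$. Join each pair $u,v$ independently with probability $K_{uv}\log n$, and order the edges uniformly at random. Then the length of the longest increasing path is $\sim_p\alpha(\theta)\log n$.

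**Proof.** Give the edges that are present independent uniform labels in $[0,\lambda]$. The pair $uv$ is then an edge with label in a given subinterval of length $t$ with probability $K_{uv}t$. Define the *weight* of a walk to be the product of the entries $K_{uv}$ along it.

Put $D=(M/\theta_n)^2$, which is bounded and at least $1$. For all $l\ge1$,
$$(K^l)_{uv}\le\frac{D\theta_n^l}{n},\qquad \frac{n\theta_n^l}{D}\le\sum_{u,v}(K^l)_{uv}\le n\theta_n^l.\tag{5}$$
Indeed, $K$ has operator norm $\theta_n$, which gives the last inequality. Its columns have Euclidean norm at most $M/\sqrt n$. This gives the first inequality for $l\ge2$ on writing $K^l=K\,K^{l-2}K$, and the case $l=1$ is immediate. It also shows that a unit eigenvector $f$ for $\theta_n$ has $|f_u|\le\sqrt{D/n}$ for all $u$. The middle inequality now follows from $\theta_n^l=f^{\mathsf T}K^lf$.

By (5), the expected number of increasing paths with $k$ edges is at most $n(\theta_n\lambda)^k/k!$. The upper bound follows from (1).

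For the lower bound, fix $0<x<\alpha(\theta)$. Choose $\tau<1/x$ and $m$ so that $\rho_0=\tau m/(m!)^{1/m}$ satisfies $1+x\log(\rho_0\theta)>0$. Define $k$, the windows, punctuality and $C$ as in Lemma 3, with $I=[0,\lambda]$. Let $X$ count all punctual paths with $k$ edges, with no restriction on their vertices. Put $\rho=\rho_0\theta_n$ and $\mu=n\rho^k$. Then $\mu\ge n^\delta$ for some $\delta>0$ and all large $n$.

A path is punctual with probability $\rho_0^k$ times its weight. By (5), the walks with $k$ edges that repeat a vertex at two given positions have total weight at most $D^3\theta_n^k$. Hence, for large $n$,
$$\mathbb EX\ge\mu\Big(\frac1D-\frac{k^2D^3}{n}\Big)\ge\frac{\mu}{2D}.$$

Fix $P$ and define runs as before, now allowing $Q=P$. Suppose that $Q$ has a given set $\mathcal F$ of $j\ge1$ runs, with $i$ edges in total. The proof of (3) gives
$$\mathbb P(E_Q\mid E_P)\le C^j\rho_0^{k-i}\prod_{uv\in Q\setminus P}K_{uv}.$$
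Sum over all such $Q$ using (5). Each of the $j-1$ gaps between runs contributes at most $D\theta_n^l/n$, where $l\ge1$ is its length. Each of the two end pieces contributes at most $D\theta_n^l$, where $l\ge0$ is its length. The total is at most
$$C^jD^{j+1}\rho^{k-i}n^{1-j}\le\mu\prod_{R\in\mathcal F}\frac{CD^2}{n\rho^{|R|}}.$$

There are at most $2k^2$ runs of each length, and edge-disjoint paths are punctual independently. Summing over nonempty $\mathcal F$ gives
$$\operatorname{Var}X\le\mu(e^\eta-1)\,\mathbb EX,\qquad \eta=\frac{2k^2CD^2}{n}\sum_{i=1}^k\rho^{-i}=O\Big(\frac{k^3}{n}+\frac{k^3}{\mu}\Big)\to0.$$
By Chebyshev's inequality, whp $X>0$. $\blacksquare$

In the block model of [6], the blocks have proportions $a_i$ and the edge probabilities are $\kappa_{ij}\log n/n$. Here $\theta_n$ tends to the largest eigenvalue of $(a_i\kappa_{ij})$, since deleting the diagonal of $K$ changes its eigenvalues by $O(1/n)$.

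In the graphon model of [5], condition on the vertex types. Changing every entry of $K$ by at most $\varepsilon/n$ changes $\theta_n$ by at most $\varepsilon$. Uniform approximation of the continuous kernel by step kernels, together with the law of large numbers, then shows that $\theta_n$ tends almost surely to the norm of the kernel operator.

Thus Theorem 6 shows that the upper bounds in [6, Theorem 1.6(i)] and [5, Theorem 1.4(i)] are sharp.
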